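\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Variational inequalities beyond monotonicity]
{Optimal rates for stochastic quasimonotone and pseudomonotone
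variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a Lipschitz variational inequality can be solved from noisy feedback when monotonicity is relaxed to pseudomonotonicity or quasimonotonicity. In both classes, the optimal dimension-free rate for the residual is $t^{-1/4+o(1)}$, against $t^{-1/2+o(1)}$ in the monotone case. The upper bound holds for every quasimonotone operator, without the customary assumption that a Minty solution exists. The lower bound holds for pseudomonotone operators and all non-anticipating dynamics, even under additive, isotropic Brownian noise. With exact feedback, order $\eps^{-2}$ evaluations suffice and order $\eps^{-2}/\log^2(1/\eps)$ are necessary. In particular, the acceleration available for monotone operators is impossible for pseudomonotone ones.
\end{abstract}
\maketitle

\section{Introduction}

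Variational inequalities (VIs) are a common language for optimization, games and economic equilibrium, and their solution from noisy observations is well understood when the operator is monotone. Mertikopoulos and Staudigl \cite{MS} studied this problem in continuous time. They showed that mirror descent perturbed by a Brownian motion converges on average at the rate $t^{-1/2}$, and they singled out the relaxation of monotonicity as an open direction.

The two classical relaxations are pseudomonotonicity and quasimonotonicity. For the first, the standard stochastic methods only attain the rate $t^{-1/4}$. For the second, existing convergence proofs assume a kind of solution that need not exist. This paper shows that the assumption can be removed, and that $1/4$ is the optimal exponent for both classes.

\section{Problem Formulation and Related Literature}

We work in $\R^n$ with the Euclidean norm, and matrices carry the operator norm unless stated otherwise. We write $B(z,r)$ for a closed ball, $\Pi_\C$ for the projection onto a closed convex set $\C$, and $\NC_\C(x)$ for its normal cone at $x$. The letters $c,C,\kappa_0,\lambda_0$ denote positive absolute constants.

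Let $\X$ be compact and convex, with $\X\subseteq B(x_0,D)$ for a known point $x_0\in\X$. The operator $v\colon\X\to\R^n$ will always satisfy
\begin{itemize}
\item[(H1)] $\nm{v(x)-v(x')}\le L\nm{x-x'}$ for all $x,x'\in\X$.
\end{itemize}
The Stampacchia and Minty problems ask, respectively, for $x_*\in\X$ such that
\begin{align}
\ip{v(x_*),x-x_*}&\ge0\quad\text{for all }x\in\X,\tag{SVI}\label{SVI}\\
\ip{v(x),x-x_*}&\ge0\quad\text{for all }x\in\X.\tag{MVI}\label{MVI}
\end{align}
The first problem is always solvable. We measure the error in \eqref{SVI} by
\[
\res(x):=\operatorname{dist}\bigl(0,v(x)+\NC_\X(x)\bigr),\qquad
\Gap(x):=\max_{x'\in\X}\ip{v(x),x-x'},
\]
which satisfy $\Gap(x)\le2D\res(x)$. A point with $\res(x)\le\eps$ is an \emph{$\eps$-solution}. We put
\[
\kappa:=LD/\eps
\]
and assume $\kappa\ge1$. Upper bounds are proved for the residual and lower bounds for the gap, so all results apply to both criteria.

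Following \cite{KaS}, we call $v$
\begin{enumerate}
\item \emph{pseudomonotone} if $\ip{v(x),x'-x}\ge0$ implies $\ip{v(x'),x'-x}\ge0$;
\item \emph{quasimonotone} if $\ip{v(x),x'-x}>0$ implies $\ip{v(x'),x'-x}\ge0$.
\end{enumerate}
Equivalently, $v$ is quasimonotone when
\begin{equation}\label{eq:quasi}
\max\{\ip{v(x),x-x'},\ \ip{v(x'),x'-x}\}\ge0\quad\text{for all }x,x'\in\X.
\end{equation}
Monotone operators are pseudomonotone, and pseudomonotone operators are quasimonotone. For pseudomonotone operators, \eqref{SVI} and \eqref{MVI} have the same solutions.

\begin{example}[Generalized convexity and rescaling]
Gradients of pseudoconvex functions are pseudomonotone, and gradients of quasiconvex functions are quasimonotone \cite{KaS}. Multiplying a monotone operator by a positive function gives a pseudomonotone operator.
\end{example}

\begin{example}[No Minty solution]
Quasimonotonicity does not make \eqref{MVI} solvable \cite{Kon,YH}. For instance, let $\X=B(0,2)\subset\R^2$, let $p_1,p_2,p_3$ be the cube roots of unity in counterclockwise order, and let $a_i$ be $p_i$ rotated by $7\pi/12$. Put $v(x)=\sum_i(\eta-\nm{x-p_i})_+a_i$. With cyclic indices we have $\ip{a_i,p_i-p_{i-1}}>0$, so \eqref{eq:quasi} holds for small $\eta>0$. However, $\sum_i\ip{a_i,p_i-x}=3\cos(7\pi/12)<0$ for every $x$.
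\end{example}

For monotone operators, an $\eps$-solution can be found with $O(\kappa)$ exact evaluations \cite{YR,JLZ}. With samples of variance $\sigma^2$, order $\kappa+\sigma^2/\eps^2$ samples suffice up to logarithms \cite{CL,JLZ,Ala}.

If \eqref{MVI} is solvable, extragradient methods need $O(\kappa^2)$ exact evaluations \cite{DL}. Their stochastic versions need order $\eps^{-4}$ samples, up to logarithms, in our normalization \cite{IJOT,BMSV,KLL}. Under the same assumption, a cutting-plane method with exact evaluations is polynomial in $n$ and $\log(1/\eps)$ \cite{AFSZ}. The projection methods for quasimonotone problems known to us also assume that \eqref{MVI} is solvable, or a condition implying this; see, e.g., \cite{YH}.

Lower bounds of order $\eps^{-4}$ are known for general nonconvex minimization \cite{ACD}, and were recently reported for stochastic root finding under the weak Minty condition \cite{Col}. These classes contain operators that are far from pseudomonotone, so the bounds do not transfer. The difficulty is that pseudomonotonicity constrains every pair of points and is not preserved by sums, while the usual hard instances are sums of local terms.

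\subsection{Contributions}
The results are summarized below. In the last column, $\sigma$ is the noise intensity.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
 & exact evaluations & observation time\\
\hline
monotone (known) & $O(\kappa)$ & $\kappa^{o(1)}\sigma^2/\eps^2$\\
quasimonotone, upper bound & $O(\kappa^2)$ & $\kappa^{2+o(1)}\sigma^2/\eps^2$\\
pseudomonotone, lower bound & $\Omega(\kappa^2/\log^2\kappa)$
 & $\Omega\bigl(\kappa^2\sigma^2/(\eps^2\log^2\kappa)\bigr)$\\
\hline
\end{tabular}
\end{center}

The upper bounds (Theorems~\ref{thm:upper} and~\ref{thm:upper-noise}) are, to our knowledge, the first polynomial query bounds valid for all Lipschitz quasimonotone VIs. Since there may be no Minty solution from which to measure distance, we compare the trajectory with itself at two different times.

The lower bounds (Theorems~\ref{thm:lower}, \ref{thm:lower-sample} and~\ref{thm:lower-BM}) apply to all randomized methods. They rest on a general way of building Lipschitz pseudomonotone operators from a first-come, first-served allocation rule. They show that the rates of \cite{DL,IJOT,BMSV,KLL} are optimal up to logarithms for pseudomonotone problems, in the feedback models of Section~\ref{sec:model}.

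Several ingredients have precedents. Two-index recursions appear for accretive and nonexpansive maps in \cite{CrL,CSV}, relative-error proximal steps in \cite{SS}, and ball-constrained subproblems in \cite{CJJ}. Hard instances that disclose one constraint at a time go back to \cite{NY}. We hide them by random frames as in \cite{WS,CDHS}, and by Bernoulli noise as in \cite{ACD}.

\subsection{Feedback Models and Dynamics}\label{sec:model}
In discrete time, a method queries points adaptively and then returns a point $\hat x\in\X$. An \emph{exact oracle} answers $v(x)$. A \emph{sampling oracle} answers with a random vector whose conditional mean given the past is $v(x)$ and whose conditional variance is at most $\sigma^2$. Each call uses fresh randomness.

In continuous time, we use the feedback model of \cite{MS}. A state $X(t)\in\X$ produces the observation
\begin{equation}\label{eq:obs}
dZ(t)=v(X(t))\,dt+\Sigma(X(t),t)\,dW(t),\qquad Z(0)=0,
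\end{equation}
where $W$ is a Wiener process and
\begin{itemize}
\item[(H2)] $\Sigma$ is measurable and its Frobenius norm is at most $\sigma$.
\end{itemize}
A \emph{strategy} with horizon $T$ chooses $X(t)$ as a progressively measurable function of $Z$ and of an independent seed $U$. It returns a point $\hat x\in\X$ that is a function of $U$ and $Z|_{[0,T]}$.

The mirror descent dynamics of \cite{MS}, namely $dY=-\lambda(t)\,dZ$ and $X=Q(\eta(t)Y)$, form a strategy for any mirror map $Q$, any weights and any averaging rule. So do their anchored, inertial and mini-batched variants.

\section{Deterministic Analysis}

\subsection{Solving Quasimonotone Problems}
With the stochastic case in mind, we allow arbitrary small errors. A \emph{$\delta$-evaluation} at $x$ is any vector within distance $\delta$ of $v(x)$.

\begin{theorem}\label{thm:upper}
Let $v$ be quasimonotone and satisfy \textup{(H1)}. For an integer $J\ge1$, put
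\begin{equation}\label{eq:Mdelta}
M:=32\cdot1280^J\kappa^2,\qquad
\delta:=\frac{\eps}{32\cdot16^J(4\kappa)^{1/J}}.
\end{equation}
There is a deterministic method that finds an $\eps$-solution from at most $M$ $\delta$-evaluations. In particular, taking $J=1$, $O(\kappa^2)$ exact evaluations suffice.
\end{theorem}

The proof rests on the following lemma, which replaces the usual Fej\'er monotonicity argument.

\begin{lemma}\label{lem:walk}
Let $\C\subseteq B(z_0,\Delta)$ be closed and convex, with $z_0\in\C$, and let $r>0$. Let $y_1,\dots,y_K\in\C$, let $g_1,\dots,g_K$ be unit vectors, and set $\tilde z_k=z_{k-1}-rg_k$ and $z_k=\Pi_\C(\tilde z_k)$. Suppose that, for all $1\le k,l\le K$,
\begin{equation}\label{eq:walk}
\nm{\tilde z_k-y_k}\le r/8,\qquad
\max\{\ip{g_k,y_k-y_l},\ \ip{g_l,y_l-y_k}\}\ge-r/8.
\end{equation}
Then $K\le4\Delta^2/r^2$.
\end{lemma}

\begin{proof}
Put $H(k,l)=\nm{z_k-z_l}^2$. Since $y_l\in\C$, we have $\nm{z_l-y_l}\le r/8$. If $\ip{g_k,y_k-y_l}\ge-r/8$, it follows that $\ip{g_k,\tilde z_k-z_l}\ge-3r/8$. Using $z_l\in\C$, we get
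\[
H(k-1,l)=\nm{\tilde z_k-z_l}^2+2r\ip{g_k,\tilde z_k-z_l}+r^2\ge H(k,l)+r^2/4.
\]
Otherwise, \eqref{eq:walk} and symmetry give $H(k,l-1)\ge H(k,l)+r^2/4$.

So, whenever both indices are positive, one of them can be lowered by one while $H$ increases by at least $r^2/4$. Start at $(K,K)$ and repeat until an index reaches $0$. This takes at least $K$ moves, and the final value of $H$ is at most $\Delta^2$. Hence $Kr^2/4\le\Delta^2$.
\end{proof}

\begin{remark}
The same walk applies to any proximal point sequence, that is, $x_{k-1}-x_k\in\gamma_kv(x_k)+\NC_\X(x_k)$ with $\gamma_k>0$. Here a move that lowers an index $k$ gains at least $\nm{x_k-x_{k-1}}^2$. Therefore $\sum_k\nm{x_k-x_{k-1}}^2\le D^2$ for every quasimonotone $v$.
\end{remark}

An evaluation error enters the second condition of \eqref{eq:walk} multiplied by the diameter of $\C$. To tolerate errors that are almost as large as $\eps$, we apply the lemma on $J$ nested scales.

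\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $0\le j\le J$, set
\[
q=16(4\kappa)^{1/J},\qquad \eps_j=16^{j-J}\eps/2,\qquad r_j=q^j\eps_0/(2L).
\]
Then $q\ge16$, $r_J=D$ and $\delta=\eps_0/q$.

We define procedures $\mathsf{Solve}_j(z,\C)$. The input is a compact convex set $\C\subseteq\X$ with $z\in\C\subseteq B(z,r_j)$. The output is a triple $(y,b,w)$ such that
\begin{equation}\label{eq:spec}
y\in\C,\qquad \nm{b-v(y)}\le\delta,\qquad w\in b+\NC_\C(y),\qquad \nm w\le\eps_j.
\end{equation}

\emph{Level $0$.} Take a $\delta$-evaluation $a$ at $z$, let $y$ minimize $\ip{a,\cdot}$ over $\C$, and take a $\delta$-evaluation $b$ at $y$. Return $(y,b,b-a)$. Since $-a\in\NC_\C(y)$ and $\nm{b-a}\le Lr_0+2\delta\le\eps_0$, the output satisfies \eqref{eq:spec}.

\emph{Level $j\ge1$.} Put $r=r_{j-1}$ and $z_0=z$. In round $k=1,2,\dots$, do the following.
\begin{enumerate}
\item Compute $(y_k,b_k,w_k')=\mathsf{Solve}_{j-1}\bigl(z_{k-1},\,\C\cap B(z_{k-1},r)\bigr)$.
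\item Write $w_k'=w_k+\mu_k(y_k-z_{k-1})$, where $w_k\in b_k+\NC_\C(y_k)$, $\mu_k\ge0$, and $\mu_k=0$ unless $\nm{y_k-z_{k-1}}=r$.
\item If $\nm{w_k}\le\eps_j$, return $(y_k,b_k,w_k)$. Otherwise, set $g_k=w_k/\nm{w_k}$ and $z_k=\Pi_\C(z_{k-1}-rg_k)$.
\end{enumerate}
The decomposition in the second step exists by the sum rule for normal cones, because $\C$ meets the interior of the ball. Any returned triple satisfies \eqref{eq:spec}, so it remains to bound the number of rounds.

Suppose that rounds $1,\dots,K$ do not return. For each of them,
\[
\nm{w_k-\mu_k(z_{k-1}-y_k)}\le\eps_{j-1}<\nm{w_k}/16.
\]
Hence $\mu_k>0$ and $\nm{z_{k-1}-y_k}=r$. The directions of two nonzero vectors $a,a'$ differ by at most $2\nm{a-a'}/\nm a$. So $\nm{rg_k-(z_{k-1}-y_k)}\le r/8$, which is the first condition in \eqref{eq:walk}.

For the second condition, fix $k,l$. By \eqref{eq:quasi}, we may assume that $\ip{v(y_k),y_k-y_l}\ge0$. Since $w_k-b_k\in\NC_\C(y_k)$ and $y_l\in\C$,
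\[
\ip{w_k,y_k-y_l}\ge\ip{b_k,y_k-y_l}\ge-2\delta r_j=-2\eps_0r.
\]
As $\nm{w_k}>\eps_j\ge16\eps_0$, this gives $\ip{g_k,y_k-y_l}\ge-r/8$. Lemma~\ref{lem:walk} now yields $K\le4q^2$, so $\mathsf{Solve}_j$ calls $\mathsf{Solve}_{j-1}$ at most $5q^2$ times.

Consequently, $\mathsf{Solve}_J(x_0,\X)$ uses at most $2(5q^2)^J=M$ evaluations. Its output satisfies $\res(y)\le\eps_J+\delta\le\eps$.
\end{proof}

Apart from evaluating $v$, the method only needs projections and linear minimizations, with their multipliers, over the intersection of $\X$ with at most $J$ balls.

\subsection{Impossibility of Acceleration}
We now show that the order $\kappa^2$ is essentially optimal, even in the smaller class.

\begin{theorem}\label{thm:lower}
Let $\kappa\ge\kappa_0$, $n\ge16$ and $\X=B(0,D)$. For every randomized method that makes at most $c\min\{n,\kappa^2/\log^2\kappa\}$ exact evaluations, there is a pseudomonotone $v$ satisfying \textup{(H1)} such that
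\begin{equation}\label{eq:fail}
\PP\bigl(\Gap(\hat x)>2\eps D\bigr)\ge3/4.
\end{equation}
\end{theorem}

All our hard instances come from one construction. Let $\phi_1,\dots,\phi_m$ be $C^1$ functions on $\R^n$, and think of $d_i=e^{\phi_i}$ as the demands of $m$ customers in a queue. One unit of a good is handed out in order. Writing $S_i=\sum_{l\le i}d_l$ and $S=S_m$, customer $i$ receives
\[
\pi_i=\min\{S_i,1\}-\min\{S_{i-1},1\}.
\]
The first customer always receives a positive amount, so $\pi\ne0$. Let $A(x)$ be the matrix with columns $\nabla\phi_i(x)$, and define
\begin{equation}\label{eq:u}
u(x):=\chi(x)\,\frac{A(x)\pi(x)}{\nm{\pi(x)}},\qquad \chi:=\min\{1,(2S-1)_+\}.
\end{equation}
If $S_k(x)\ge1$, then $u(x)$ does not depend on the customers after $k$.

\begin{lemma}\label{lem:queue}
Suppose that every $d_i$ is convex, that $\nm{A(x)}\le\sqrt2$ for all $x$, and that $A$ is $2$-Lipschitz. Then $u$ is pseudomonotone and $10$-Lipschitz on $\R^n$, and $\nm u\le\sqrt2$.
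\end{lemma}

\begin{proof}
The bound on $\nm u$ is immediate.

\emph{Pseudomonotonicity.} Put $\omega_i(x)=\pi_i(x)/d_i(x)$. The vector $\omega(x)$ has the form $(1,\dots,1,\alpha,0,\dots,0)$ with $\alpha\in(0,1]$, and any two such vectors are comparable componentwise. For fixed $\omega$, the function $F_\omega=\sum_i\omega_id_i$ is convex. When $\omega=\omega(x)$, we have
\[
\nabla F_\omega(x)=A(x)\pi(x),\qquad F_\omega(x)=\min\{S(x),1\}.
\]
The last quantity equals $1$ unless $\omega=(1,\dots,1)$.

Suppose that $\ip{u(x),x'-x}\ge0$, and write $\omega=\omega(x)$, $\omega'=\omega(x')$. We may assume $\chi(x')>0$, so that $u(x')$ is a positive multiple of $\nabla F_{\omega'}(x')$. By convexity, it suffices to prove
\begin{equation}\label{eq:goal}
F_{\omega'}(x)\le F_{\omega'}(x').
\end{equation}
If $\chi(x)=0$, then $F_{\omega'}(x)\le S(x)\le1/2<F_{\omega'}(x')$. If $\chi(x)>0$, convexity gives $F_\omega(x)\le F_\omega(x')$, and there are three cases.
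\begin{itemize}
\item If $\omega'=\omega$, this is \eqref{eq:goal}.
\item If $\omega'\le\omega$ and $\omega'\ne\omega$, then $F_{\omega'}(x)\le F_\omega(x)\le1=F_{\omega'}(x')$.
\item If $\omega'\ge\omega$ and $\omega'\ne\omega$, then $1=F_\omega(x)\le F_\omega(x')<F_{\omega'}(x')\le1$, which is impossible.
\end{itemize}

\emph{Lipschitz continuity.} The map $u$ is locally Lipschitz, so it suffices to bound its derivative almost everywhere along each unit-speed line. Along such a line, $\nm{\dot\phi}\le\sqrt2$, and $\min\{S_i,1\}$ has derivative $\dot S_i\mathbf 1_{\{S_i<1\}}$ almost everywhere. Let $k$ be the first index with $S_k\ge1$. Then
\begin{equation}\label{eq:pidot}
\dot\pi_i=\pi_i\dot\phi_i\ \ (i<k),\qquad
\dot\pi_k=-\sum_{i<k}\pi_i\dot\phi_i,\qquad
\dot\pi_i=0\ \ (i>k).
\end{equation}
If there is no such $k$, the first formula holds for all $i$. By Cauchy--Schwarz,
\[
\nm{\dot\pi}^2\le2\nm\pi^2\nm{\dot\phi}^2\le4\nm\pi^2.
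\]
So $\pi/\nm\pi$ has speed at most $2$, however small $\nm\pi$ is. Moreover, $\dot\chi=0$ almost everywhere on $\{S\ge1\}$, and $|\dot\chi|\le2|\sum_id_i\dot\phi_i|\le2\sqrt2$ elsewhere. The product rule gives $\nm{\dot u}\le4+2+2\sqrt2<10$.
\end{proof}

We will use the same scaling in every lower bound. For an integer $N\ge1$, put
\begin{equation}\label{eq:RD}
R=\log(30N),\qquad D_0=4R\sqrt N.
\end{equation}
Let $N_\kappa$ be the largest $N$ with $D_0\le\kappa/100$. It is of order $\kappa^2/\log^2\kappa$.

\begin{lemma}\label{lem:scale}
Let $N\le N_\kappa$, let $u$ be as in Lemma~\ref{lem:queue}, and suppose that $S(p)\le1/2$ for some $p\in B(0,D_0/2)$. Then $v(x):=10\eps\,u(D_0x/D)$ is pseudomonotone and $L$-Lipschitz. On $\X=B(0,D)$, we have $\Gap(x)>2\eps D$ whenever $\nm{u(D_0x/D)}\ge1/2$.
\end{lemma}

\begin{proof}
Scaling preserves pseudomonotonicity, and the Lipschitz constant is at most $100\eps D_0/D\le L$. The point $x_*=Dp/D_0$ is a zero of $v$, so $\ip{v(x),x-x_*}\ge0$ for all $x$. Hence
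\[
\Gap(x)=\ip{v(x),x}+D\nm{v(x)}\ge(D-\nm{x_*})\nm{v(x)}\ge\tfrac52\eps D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=\min\{n,N_\kappa\}\ge16$, and draw independent uniform signs $s_1,\dots,s_N$. Apply \eqref{eq:u} with
\begin{equation}\label{eq:signs}
\phi_i(x)=R-s_ix_i,\qquad i=1,\dots,N.
\end{equation}
The matrix $A$ is constant with orthonormal columns, so Lemma~\ref{lem:queue} applies and $\nm u=\chi$. The point $p=2R(s_1,\dots,s_N,0,\dots,0)$ has norm $D_0/2$ and $S(p)=1/30$. Thus Lemma~\ref{lem:scale} applies, and we may work with $u$ instead of $v$.

If $s_kx_k\le0$, then $d_k(x)\ge1$. In that case $\nm{u(x)}=1$, and $u(x)$ is determined by $x$ and $s_1,\dots,s_k$.

We therefore draw the signs in order, and only when they are needed. Given a query $x$, we draw nothing if a sign already drawn satisfies $s_ix_i\le0$. Otherwise, we draw further signs until one satisfies $s_ix_i\le0$ or none is left. This determines the answer. Each new sign ends the procedure with probability at least $1/2$, so a query uses at most two new signs in expectation.

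Treat the output as one more query. After $T\le N/16$ evaluations, Markov's inequality shows that all $N$ signs have been drawn with probability at most $(2T+2)/N\le1/4$. Outside this event, $s_i\hat x_i\le0$ for some $i$, so $\nm{u(\hat x)}=1$. Thus \eqref{eq:fail} holds on average over the signs, and hence for some fixed choice of them.
\end{proof}

\begin{remark}
In this proof, the queries and the output may lie anywhere in $\R^n$, so the bound also applies to the equation $v(x)=0$. The instance is then a game with individually convex costs. Indeed, \eqref{eq:pidot} shows that $\pi_i/\nm\pi$ is nonincreasing in $s_ix_i$, and so is $\chi$. Hence $v_i$ is nondecreasing in $x_i$, and its primitive in $x_i$ is a convex cost for player $i$.

Furthermore, $s_kx_k\le0$ implies $d_k\ge1$ on all of $B(x,R)$. So the bound remains valid if the oracle reveals $u$ on this whole ball.
\end{remark}

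\section{Analysis of the Stochastic Dynamics}

\subsection{Global Existence}
The strategies in our upper bounds are piecewise constant, so \eqref{eq:obs} can be solved one interval at a time. For the lower bound we use $\Sigma=(\sigma/\sqrt n)I$, which satisfies (H2). Since $v$ is bounded, Girsanov's theorem gives a weak solution of \eqref{eq:obs} for every strategy, and this solution is unique in law. Appendix~\ref{app:stoch} collects the facts we need about these laws.

\subsection{Achievable Rates}

\begin{theorem}\label{thm:upper-noise}
Let $v$ be quasimonotone, assume \textup{(H1)}, and let $\beta\in(0,1/2]$. Put
\[
\Gamma:=\kappa^2\exp\bigl(C\sqrt{\log(4\kappa)}\bigr)\log(1/\beta).
\]
With probability at least $1-\beta$, an $\eps$-solution can be found from $\Gamma(1+\sigma^2/\eps^2)$ calls to a sampling oracle. Under \textup{(H2)} with $\sigma>0$, the same is achieved by a strategy with horizon $\Gamma\sigma^2/\eps^2$.
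\end{theorem}

\begin{proof}
We run the method of Theorem~\ref{thm:upper} with $J=\lceil\sqrt{\log(4\kappa)}\rceil$. If it exceeds $M$ evaluations, we abort it and return $x_0$. Each evaluation is produced by the median technique of \cite{NY}, as follows.

Average $\lfloor36\sigma^2/\delta^2\rfloor+1$ samples at the query point $x$. In continuous time, hold $X=x$ for a time $36\sigma^2/\delta^2$ and divide the increment of $Z$ by this time. By Chebyshev's inequality, the result is within $\delta/3$ of $v(x)$ with conditional probability at least $3/4$.

Form $m=\lceil8\log(M/\beta)\rceil$ such averages. By Azuma's inequality, more than half of them are within $\delta/3$ of $v(x)$, except with conditional probability $e^{-m/8}\le\beta/M$. Select an average that is within $2\delta/3$ of more than half of the averages, or any average if none qualifies. Outside the exceptional event a qualifying average exists, and each one is within $\delta$ of $v(x)$.

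By a union bound, all evaluations are $\delta$-evaluations with probability at least $1-\beta$. Finally, \eqref{eq:Mdelta} gives $M\eps^2/\delta^2\le C^J(4\kappa)^{2/J}\kappa^2$, and our choice of $J$ yields the stated budgets.
\end{proof}

For pseudomonotone operators and $\beta=1/4$, the factor $\exp(C\sqrt{\log(4\kappa)})$ can be replaced by a constant. This is the known mini-batch extragradient estimate, recalled in Appendix~\ref{app:EG}.

\subsection{Lower Bounds for Sampling Oracles}

\begin{theorem}\label{thm:lower-sample}
Let $\kappa\ge\kappa_0$, $n\ge16$ and $\X=B(0,D)$. For every randomized method that makes at most
\[
c\,\min\{n,\kappa^2/\log^2\kappa\}\,(1+\sigma^2/\eps^2)
\]
calls, there are a pseudomonotone $v$ satisfying \textup{(H1)} and a sampling oracle of variance at most $\sigma^2$ for which \eqref{eq:fail} holds.
\end{theorem}

\begin{proof}
Use the instance \eqref{eq:signs}, for which $\nm v\le10\eps$, and put $1/\theta=1+\sigma^2/(100\eps^2)$. The oracle returns $v(x)/\theta$ with probability $\theta$ and $0$ otherwise. It is unbiased, with variance $(1/\theta-1)\nm{v(x)}^2\le\sigma^2$.

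An answer of the second kind requires no signs to be drawn. So $T$ calls and the output use at most $2\theta T+2$ signs in expectation. For $T\le N/(16\theta)$, we conclude as in the proof of Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Lower Bounds for Brownian Noise}
The previous oracle is tailored to the operator. The next theorem shows that, in high dimension, the same bound holds for Gaussian noise that depends neither on the operator nor on the state.

\begin{theorem}\label{thm:lower-BM}
Let $\kappa\ge\kappa_0$, $n\ge\kappa^6$, $\X=B(0,D)$ and $\Sigma=(\sigma/\sqrt n)I$ with $\sigma>0$. For every strategy with horizon
\[
T\le c\,\frac{\kappa^2}{\log^2\kappa}\,\frac{\sigma^2}{\eps^2},
\]
there is a pseudomonotone $v$ satisfying \textup{(H1)} for which \eqref{eq:fail} holds.
\end{theorem}

Strategies that are constant on unit intervals are discrete-time methods with i.i.d.\ additive Gaussian noise, so the theorem covers those as well. Together with Theorem~\ref{thm:upper-noise}, it identifies the optimal rate.

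\begin{corollary}
Fix either the pseudomonotone or the quasimonotone class. Let $\eps_*(t)$ be the infimum of all $\eps$ with the following property: for every $n$ and $\X$, some strategy with horizon $t$ returns an $\eps$-solution with probability at least $1/2$ on every instance of the class satisfying \textup{(H1)--(H2)}. If $\lambda:=LD\sqrt t/\sigma\ge\lambda_0$, then
\[
\frac{c}{\sqrt{\log\lambda}}\;\frac{\sqrt{\sigma LD}}{t^{1/4}}
\ \le\ \eps_*(t)\ \le\
e^{C\sqrt{\log\lambda}}\;\frac{\sqrt{\sigma LD}}{t^{1/4}}.
\]
For the pseudomonotone class, the factor $e^{C\sqrt{\log\lambda}}$ can be replaced by $C$.
\end{corollary}

\begin{proof}
We have $\kappa^2\sigma^2/\eps^2=\kappa^4t/\lambda^2$. Apply Theorem~\ref{thm:lower-BM} with $\kappa=C\sqrt{\lambda\log\lambda}$, Theorem~\ref{thm:upper-noise} with $\kappa=\sqrt\lambda\,e^{-C\sqrt{\log\lambda}}$, and Appendix~\ref{app:EG} with $\kappa=c\sqrt\lambda$.
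\end{proof}

Isotropic noise cannot conceal a sign on a known axis for long, so we will hide whole directions. A strategy could still exploit a weak estimate of a hidden direction by moving far along it. To prevent this, we add a customer at the head of the queue who takes the entire supply at such distant points.

Let $N=N_\kappa$, let $R,D_0$ be as in \eqref{eq:RD}, and let $e_1,\dots,e_N\in\R^n$ be orthonormal. From now on, $x_i$ means $\ip{e_i,x}$. Put
\begin{equation}\label{eq:rho}
\tau=\frac1{2\sqrt N D_0},\qquad
\rho(x)=\Bigl(1+\nm x^2-\sum_{i=1}^N(x_i-\tau)_+^2\Bigr)^{1/2}.
\end{equation}
Define $u$ by \eqref{eq:u}, with customers $0,1,\dots,N$ in this order and
\[
\phi_0=\rho-R,\qquad \phi_i(x)=R-x_i\quad(1\le i\le N).
\]

\begin{lemma}\label{lem:ball}
The hypotheses of Lemmas~\ref{lem:queue} and~\ref{lem:scale} hold. Moreover, $\nm{u(x)}\ge1/2$ whenever $\nm x\le D_0$ and $S(x)\ge1$.
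\end{lemma}

\begin{proof}
Let $y=x-\sum_i(x_i-\tau)_+e_i$. This is the projection of $x$ onto the convex set $\{x:x_i\le\tau\text{ for all }i\}$, so the map $x\mapsto y$ is monotone and $1$-Lipschitz. Direct computation gives
\begin{equation}\label{eq:rho2}
\nabla(\rho^2)=2y,\qquad \rho^2=1+\nm y^2+2\tau\sum_i(x_i-\tau)_+.
\end{equation}
Thus $\rho^2$ is convex and at least $1$. Since $a\mapsto e^{\sqrt a}$ is increasing and convex on $[1,\infty)$, the demand $d_0$ is convex. The other demands are clearly convex.

Next, $\nabla\rho=y/\rho$ has norm at most $1$ and is $2$-Lipschitz. Hence $A=[\nabla\rho,-e_1,\dots,-e_N]$ has norm at most $\sqrt2$ and is $2$-Lipschitz.

On $B(0,D_0)$, the last term in \eqref{eq:rho2} is at most $2\tau\sqrt ND_0=1$. The point $p=2R\sum_ie_i$ has norm $D_0/2$, and $\rho(p)^2\le2+N\tau^2\le4$. Hence $S(p)\le(e^2+N)/(30N)\le1/2$.

Finally, let $\nm x\le D_0$ and $S(x)\ge1$, so that $\sum_i\pi_i=1$. Write $\pi'=(\pi_1,\dots,\pi_N)$. Since $\ip{\nabla\rho,e_i}\le\tau$ and $\tau\sqrt N\le1/4$,
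\begin{align*}
\nm{A\pi}^2&\ge\pi_0^2\nm{\nabla\rho}^2+\nm{\pi'}^2-2\tau\sqrt N\pi_0\nm{\pi'}\\
&\ge\pi_0^2\nm{\nabla\rho}^2+\nm{\pi'}^2-\tfrac14\nm\pi^2.
\end{align*}
If $\rho\ge2$, then $\nm{\nabla\rho}^2\ge(\rho^2-2)/\rho^2\ge1/2$. If $\rho<2$, then $\pi_0\le e^2/(30N)\le1/(4N)$, so $\nm{\pi'}\ge3/(4\sqrt N)\ge\pi_0$. In both cases the first two terms sum to at least $\nm\pi^2/2$. Therefore $\nm{A\pi}\ge\nm\pi/2$.
\end{proof}

Let $u^k$ be built in the same way from $e_1,\dots,e_k$ only, with the same $R$ and $\tau$. Thus the sum in \eqref{eq:rho} and the queue both stop at $k$. As before, $\nm{u^k}\le\sqrt2$. Let $P_k$ be the orthogonal projection onto $\{e_1,\dots,e_{k-1}\}^\perp$. We call $x$ \emph{$k$-typical} if
\begin{equation}\label{eq:typical}
x_j\le\tau\ \text{ for all }j>k,\qquad\text{and}\qquad x_k\le\nm{P_kx}/\sqrt2.
\end{equation}

\begin{lemma}\label{lem:typical}
If $x$ is $k$-typical, then $S_k(x)\ge1$ and $u(x)=u^k(x)$.
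\end{lemma}

\begin{proof}
By the first condition, truncating the sum in \eqref{eq:rho} changes neither $\rho(x)$ nor $\nabla\rho(x)$. It therefore suffices to show $S_k(x)\ge1$. If this fails, then $d_0(x)<1$ and $d_k(x)<1$, that is, $\rho(x)<R<x_k$. Hence
\[
\nm{P_kx}^2-x_k^2=\nm x^2-\sum_{i\le k}x_i^2\le\rho(x)^2<x_k^2,
\]
contradicting the second condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-BM}]
Rescale the state by $D_0/D$ and the observation by $1/(10\eps)$. Then $X(t)\in B(0,D_0)$ and
\[
dZ=u(X)\,dt+\nu\,dW,\qquad \nu=\sigma_0/\sqrt n,\qquad \sigma_0=\sigma/(10\eps).
\]
Put $h=\sigma_0^2/32$. It suffices to treat the horizon $T=Nh=N_\kappa\sigma^2/(3200\eps^2)$.

Draw $(e_1,\dots,e_N)$ uniformly among orthonormal frames, independently of $U$. Let $\PP$ be the joint law of $U$, the frame and $Z$. We compare it with laws under which one new direction is released every $h$ units of time. For $0\le k\le N$, let $\Q_k$ be the law under which the same strategy observes the drift
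\[
u^i(X(t))\ \text{ for }t\in((i-1)h,ih],\ 1\le i\le k,
\qquad 0\ \text{ for }t>kh.
\]
Write $\Q=\Q_N$. The laws $\Q$ and $\Q_k$ agree up to time $kh$.

Under $\Q_0$, the frame is independent of $(U,Z)$. The density $d\Q_k/d\Q_0$ is a function of $(U,Z,e_1,\dots,e_k)$. Consequently:
\begin{itemize}
\item[$(*)$] under $\Q_k$, given $(U,Z,e_1,\dots,e_k)$, each $e_j$ with $j>k$ is uniform on the unit sphere of $\{e_1,\dots,e_k\}^\perp$.
\end{itemize}
These subspaces have dimension at least $n-N\ge n/2$.

\emph{Step 1: under $\Q$, the strategy stays typical.} Fix $k\ge1$, and let $\xi\in B(0,D_0)$ be a function of $U$ and $Z|_{[0,kh]}$. By $(*)$ and the cap bound \eqref{eq:cap}, for $j>k$,
\[
\Q(\xi_j>\tau)=\Q_k(\xi_j>\tau)\le\exp\Bigl(-\frac{n\tau^2}{4D_0^2}\Bigr)
=\exp\Bigl(-\frac{nR^2}{D_0^6}\Bigr).
\]
Now let $F=\{\xi_k>\nm{P_k\xi}/\sqrt2\}$. By $(*)$ for $\Q_{k-1}$ and \eqref{eq:cap}, we have $\Q_{k-1}(F)\le e^{-n/8}$. The drifts of $\Q_k$ and $\Q_{k-1}$ differ only on an interval of length $h$, and there by at most $\sqrt2$. So \eqref{eq:CS} gives
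\[
\Q(F)=\Q_k(F)\le e^{h/\nu^2}e^{-n/16}=e^{-n/32}.
\]
Altogether,
\begin{equation}\label{eq:zeta}
\Q(\xi\text{ is not $k$-typical})\le\zeta:=e^{-n/32}+N\exp(-nR^2/D_0^6).
\end{equation}

\emph{Step 2: $\Q$ is close to $\PP$.} Let $t\in((k-1)h,kh]$. By Lemma~\ref{lem:typical}, the drifts of $\Q$ and $\PP$ agree at time $t$ if $X(t)$ is $k$-typical. They always differ by at most $2\sqrt2$. By \eqref{eq:KL} and \eqref{eq:zeta},
\[
\KL(\Q\,\|\,\PP)\le\frac{8\zeta Nh}{2\nu^2}=\frac{nN\zeta}{8}.
\]
Write $n=a\kappa^6$ with $a\ge1$. For large $\kappa$ we have $N\le\kappa^2$, $R\ge\log\kappa$ and $D_0\le\kappa$. Hence
\[
nN\zeta\le n^2e^{-n/32}+a\kappa^{10}e^{-a\log^2\kappa},
\]
which tends to $0$ as $\kappa\to\infty$, uniformly in $a\ge1$.

\emph{Step 3: the output.} Apply \eqref{eq:zeta} to $\xi=\hat x$ and $k=N$. For $\kappa\ge\kappa_0$, Pinsker's inequality gives
\[
\PP(\hat x\text{ is $N$-typical})\ge1-\zeta-\sqrt{nN\zeta/16}\ge3/4.
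\]
On this event, Lemmas~\ref{lem:typical} and~\ref{lem:ball} give $\nm{u(\hat x)}\ge1/2$. By Lemma~\ref{lem:scale}, \eqref{eq:fail} holds on average over the frame, and hence for some fixed frame.
\end{proof}

\begin{remark}[The dual gap]
The rates of \cite{MS} are stated for $g(x)=\max_{x'\in\X}\ip{v(x'),x-x'}$, which is at most $\Gap(x)$ in the monotone case. For pseudomonotone operators, $g$ admits no dimension-free rate at all.

To see this, let $\X=B(0,1)$, let $e_1$ be a uniform unit vector, and put
\[
v(x)=-\bigl[e^{-n/16}+(x_1-1/2)_+\bigr]e_1.
\]
This operator is pseudomonotone and $1$-Lipschitz, and $g(x)\ge1/4$ whenever $x_1\le1/2$. Under the driftless law $\Q_0$, any point chosen by the strategy has $x_1>1/2$ with probability at most $e^{-n/8}$. For $\Sigma=(\sigma/\sqrt n)I$, \eqref{eq:KL} then gives $\KL(\Q_0\,\|\,\PP)\le2nTe^{-n/8}/\sigma^2$. So reaching $g(\hat x)<1/4$ with probability $1/2$ takes time exponential in $n$.
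\end{remark}

\section{Conclusion}
Every Lipschitz quasimonotone VI on a compact convex set can be solved at a dimension-free rate, whether or not it has a Minty solution. Relative to the monotone case, the optimal complexity exponent doubles: from $1$ to $2$ with exact feedback, and from $2$ to $4$ with noise. The whole increase already occurs for pseudomonotone operators.

The exponents are sharp, but the lower-order factors are not settled. The lower bounds lose $\log^2\kappa$, and the stochastic quasimonotone upper bound loses $\exp(O(\sqrt{\log\kappa}))$. We have not optimized the dimension in Theorem~\ref{thm:lower-BM}. Our upper bounds concern a returned point rather than the whole trajectory, and oracles that allow one sample to be reused at several points are outside our scope.

\appendix
\section{The Extragradient Estimate}\label{app:EG}
The following bound is known in several forms \cite{IJOT,BMSV,KLL}. We include the proof to display its dependence on the parameters.

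\begin{proposition}
Assume \textup{(H1)}, and let $x_*$ solve \eqref{MVI}. With $\gamma=1/(3L)$ and $z_1=x_0$, set
\[
y_k=\Pi_\X(z_k-\gamma a_k),\qquad z_{k+1}=\Pi_\X(z_k-\gamma b_k),
\]
where $a_k,b_k$ are conditionally unbiased estimates of $v(z_k),v(y_k)$ with variance at most $s^2$. If $k$ is uniform on $\{1,\dots,K\}$ and independent of the iterates, then $\E\res(y_k)\le5LD/\sqrt K+5s$.
\end{proposition}

\begin{proof}
The two projection inequalities and Young's inequality give
\[
\nm{z_{k+1}-x_*}^2\le\nm{z_k-x_*}^2-2\gamma\ip{b_k,y_k-x_*}
-\nm{y_k-z_k}^2+\gamma^2\nm{a_k-b_k}^2.
\]
We have $\E\ip{b_k,y_k-x_*}\ge0$ and $\E\nm{a_k-b_k}^2\le3L^2\E\nm{y_k-z_k}^2+6s^2$. Summing over $k$ shows that, for the random index,
\[
\E\nm{y_k-z_k}^2\le\frac{3D^2}{2K}+\frac{s^2}{L^2}.
\]
Since $(z_k-y_k)/\gamma-a_k\in\NC_\X(y_k)$, we also have $\res(y_k)\le4L\nm{y_k-z_k}+\nm{a_k-v(z_k)}$. The claim follows.
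\end{proof}

With $K=\lceil(40\kappa)^2\rceil$ and $s=\eps/40$, this gives an $\eps$-solution with probability at least $3/4$. The cost is $O(\kappa^2(1+\sigma^2/\eps^2))$ samples, or observation time $O(\kappa^2\sigma^2/\eps^2)$.

\section{Results from Stochastic Analysis}\label{app:stoch}
Let $Z/\nu$ be a Wiener process on $[0,T]$ under $\PP_0$, for a filtration whose initial $\sigma$-field contains the seed and the frame. For a bounded progressively measurable process $b$, define
\[
\frac{d\PP_b}{d\PP_0}=\exp\Bigl(\frac1{\nu^2}\int_0^T\ip{b,dZ}
-\frac1{2\nu^2}\int_0^T\nm b^2dt\Bigr).
\]
By Girsanov's theorem \cite[Section~3.5]{KS}, $\PP_b$ agrees with $\PP_0$ on the initial $\sigma$-field, and $W^b=(Z-\int_0^\cdot b\,dt)/\nu$ is a Wiener process under $\PP_b$.

\begin{proposition}
For two such processes $b,b'$, put $I=\int_0^T\nm{b-b'}^2dt$. Then
\begin{equation}\label{eq:KL}
\KL(\PP_b\,\|\,\PP_{b'})=\E_b[I]/(2\nu^2).
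\end{equation}
If $I\le I_0$ for a constant $I_0$, then every event $F$ satisfies
\begin{equation}\label{eq:CS}
\PP_b(F)\le e^{I_0/(2\nu^2)}\,\PP_{b'}(F)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The density $\Lambda=d\PP_b/d\PP_{b'}$ satisfies
\[
\log\Lambda=\frac1\nu\int_0^T\ip{b-b',dW^b}+\frac I{2\nu^2}
=\frac1\nu\int_0^T\ip{b-b',dW^{b'}}-\frac I{2\nu^2}.
\]
The first expression gives \eqref{eq:KL}. By the second, $\Lambda^2e^{-I/\nu^2}$ is a stochastic exponential of mean one under $\PP_{b'}$. Hence $\E_{b'}[\Lambda^2]\le e^{I_0/\nu^2}$, and \eqref{eq:CS} follows from Cauchy--Schwarz.
\end{proof}

We also use the spherical cap bound \cite[Lemma~2.2]{Ball}. If $\vartheta$ is uniform on the unit sphere of an $m$-dimensional Euclidean space and $z$ is a fixed vector of that space, then
\begin{equation}\label{eq:cap}
\PP\bigl(\ip{\vartheta,z}>a\nm z\bigr)\le e^{-ma^2/2}
\qquad\text{for }0\le a\le1/\sqrt2.
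\end{equation}

\end{document}
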